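# Visibility representations of asymptotically optimal width and height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-vertex plane graph has a visibility representation of width at most $4n/3+o(n)$ and, at the same time, height at most $2n/3+o(n)$. Both constants are best possible. This settles, up to lower-order terms, a problem of He and Zhang. It also lowers the best known area bound from $(4/3+o(1))n^2$ to the optimal $(8/9+o(1))n^2$.

## 1. Introduction

A *visibility representation* of a simple plane graph draws the vertices as disjoint horizontal segments on the integer grid. Each edge is a vertical grid segment that joins the segments of its ends and meets no other vertex segment. The drawing must respect the embedding. Its width and height are those of its bounding box.

Lin, Lu and Sun [6] proved that width $22n/15-O(1)$ suffices. The table lists that result, the classical bounds, and the best later bounds.

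| Source | Width | Height |
|---|---|---|
| Rosenstiehl–Tarjan [8], Tamassia–Tollis [10] | $2n-5$ | $n-1$ |
| Kant [4] | $\lfloor(3n-6)/2\rfloor$ | $n-1$ |
| Lin–Lu–Sun [6] | $22n/15-O(1)$ | $n-1$ |
| Fan–Lin–Lu–Yen [2] | $\lfloor 4n/3\rfloor-2$ | $n-1$ |
| Zhang–He [13] | $2n-5$ | $2n/3+O(1)$ |
| Wang–He [11] | $23n/12$ | $23n/24+O(\sqrt n)$ |
| **This paper** | $4n/3+o(n)$ | $2n/3+o(n)$ |

Zhang and He [12] constructed plane graphs whose representations all have width at least $\lfloor4n/3\rfloor-3$ and height at least $\lfloor2n/3\rfloor$. So each dimension has been optimized separately, with only the classical bound on the other. He and Zhang [3] left open whether both can be optimized at once. We show that they can, asymptotically.

**Theorem.** For every $\varepsilon>0$ and all sufficiently large $n$, every $n$-vertex plane graph has a visibility representation of width at most $(4/3+\varepsilon)n$ and height at most $(2/3+\varepsilon)n$. For a triangulation, the vertical order of the three outer vertices may be prescribed.

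Together with [12], this shows that the worst-case minimum area is $(8/9+o(1))n^2$. The proof is existential. We claim neither a running time nor an explicit rate for the $o(n)$ terms, and whether these terms can be made $O(1)$ remains open.

We may assume that the graph is a triangulation. We suppose that the theorem fails and study asymptotically worst examples. In such examples every face has three short disjoint paths to the boundary (Section 5), and few vertices are adjacent to the boundary (Section 6). We then find two large parts that can share their rows, one of which can be drawn narrowly using a Schnyder wood. This gives a contradiction (Section 7).

Averaging over three orientations follows [6, 2]. The shifting step in Section 5 is a version of the ladder technique of [3].

## 2. Disks and their solutions

We give the vertices real *heights*, distinct on adjacent vertices, and direct every edge upward. A *down-set* is a vertex set that contains all lower neighbours of its members. Its *cut* is the set of edges leaving it.

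**Fact 1 [8, 10].** Suppose a 2-connected plane graph is oriented acyclically with one source and one sink, both on the outer face. Then every face is bounded by two directed paths. The graph has a visibility representation, with all edges pointing upward, whose height is the length of a longest directed path and whose width is less than the maximum size of a cut.

The width is usually expressed through directed paths in the dual. The edges crossed by a dual path from the left side of the outer face to the right side form a cut.

A *disk* $D$ is a simple plane graph bounded by a cycle $C$, with all inner faces triangles. It comes with distinct heights on $C$ for which $C$ consists of two monotone paths. Its *size* $m(D)$ is the number of inner vertices, and $b(D)=|C|$. It is *triangular* if $b(D)=3$. It *spans* an open interval $J$ if $J$ contains no boundary height and there are boundary heights on both sides of $J$.

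We use three standard facts.

* **(D1)** Adding a vertex adjacent to all of $C$ gives a triangulation, which is 3-connected. Hence every nonempty set of inner vertices has at least three neighbours outside it. Also, every inner face $f$ is joined to $C$ by three disjoint paths, possibly trivial. We call these paths a *tripod* of $f$. A *shortest* tripod has the fewest vertices.
* **(D2)** Suppose $C$ has no chord and $m(D)>0$. Then every vertex of $C$ has an inner neighbour, and these neighbours together induce a connected graph. In particular, the inner vertices induce a connected graph.
* **(D3)** (Hex lemma.) Divide $C$ into consecutive paths $A,B,A',B'$, possibly trivial, with consecutive paths sharing an end. For every vertex set $L$, either $L$ contains a $B$–$B'$ path or its complement contains an $A$–$A'$ path.

A *partial solution* is a subgraph $K\supseteq C$ with heights extending those on $C$, such that:

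* vertices of $K$ that are adjacent in $D$ have different heights;
* every vertex of $K-C$ has a higher and a lower neighbour in $K$.

It is a *solution* if $K=D$. Every vertex of $K-C$ lies on a monotone path with both ends on $C$. So $K$ is 2-connected, its extreme heights occur only on $C$, and Fact 1 applies to it.

An *ear* of $K$ is a path that meets $K$ exactly in its two distinct ends. When we add an ear, we give it monotone heights. New heights differ from all earlier ones unless we say otherwise. Every 2-connected supergraph of $C$ can be built by adding ears, so solutions exist.

Let $h(K)$ be the number of distinct heights on $K-C$. Let $w(K)$ be the maximum number of edges outside $C$ in a cut of $K$. Put
$$\operatorname{cost}(K)=\max\{\tfrac32h(K),\ \tfrac34w(K)\},$$
and let $\operatorname{opt}(D)$ be the least cost of a solution.

A *hole* of $K$ is an inner face of $K$ that is not a face of $D$, taken with everything inside it. Let $B(K)$ be the total boundary length of the holes. After we break ties on their boundaries by a small perturbation, the holes are disks, by Fact 1. If $K$ is induced, they have no chords. Solutions of the holes $F$ combine with $K$ into a solution with
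$$h\le h(K)+B(K)+\sum_F h(F),\qquad w\le w(K)+\sum_F w(F).\tag{1}$$
The second inequality holds because down-sets restrict to down-sets.

**Lemma 2.** Let $D$ be a chordless disk of positive size that spans $J$, and let $L$ be the set of inner vertices adjacent to $C$. There is a partial solution induced on $V(C)\cup L$ that places $L$ in $J$. Every solution extending it places all inner vertices in $J$.

*Proof.* Add adjacent vertices $s,t$ to $D[L]$. Join $s$ to the vertices with a boundary neighbour below $J$, and join $t$ to those with one above $J$. By (D2), this graph is 2-connected. So it has an $st$-numbering [5]: an order from $s$ to $t$ in which every other vertex has an earlier and a later neighbour. Place $L$ in $J$ in this order.

In any solution, the highest and lowest inner vertices have neighbours on $C$, so they belong to $L$. ∎

**Lemma 3.** The inner vertices of a disk $D$ can be partitioned into the inner vertex sets of $b(D)-2$ triangulations $H_j$ with the following properties.

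1. An inner vertex adjacent to $C$ is adjacent to the outer triangle of its $H_j$.
2. Suppose that each $H_j$, for every order of its outer vertices, has a solution with $h\le h_j$ and $w\le w_j$. Then $D$ has a solution with $h\le\sum h_j$ and $w\le\sum w_j+b(D)-3$.

*Proof.* We use induction on $b(D)$, the case $b(D)=3$ being trivial. If $C$ has a chord, split $D$ along it and apply induction to both parts. The chord adds at most one to $w$.

Otherwise let $u$ be the lowest and $u'$ the second lowest boundary vertex. They are adjacent on $C$. The triangles containing $uu'$ are nested. Let $uu'v$ be the outermost one, and take it with its interior as one of the $H_j$.

Delete that interior and contract $uu'$, merging the edges $uv$ and $u'v$. Give the new vertex the height of $u'$. The result is a disk $D'$ with a shorter boundary, to which we apply induction. Property 1 is preserved.

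A solution of $D'$ places all inner vertices above $u'$, so it remains valid when we undo the contraction. A nonempty down-set $S$ then contains $u$. The set $S\cup\{u'\}$ is also a down-set, and its cut contains every edge of the cut of $S$ except $uu'$. Only two edges were merged, so $w$ grows by at most one. Finally, solve the triangle $uu'v$. ∎

## 3. A width bound from Schnyder woods

Let $G$ be an $n$-vertex triangulation with outer vertices $r_1,r_2,r_3$. Schnyder [9] showed that its inner edges can be partitioned into three trees $T_i$ with the following properties. The tree $T_i$ is rooted at $r_i$ and spans $r_i$ and the inner vertices. The orientation $O_i$ that directs $T_i$ toward its root, and the other two trees away from their roots, is acyclic.

Write $p_i(v)$ for the parent of $v$ in $T_i$. Call a vertex set $U$ *$i$-closed* if $r_i$ is its only outer vertex and no edge of $O_i$ leaves it. Let $\partial U$ be the set of edges of $G$ with exactly one end in $U$.

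**Lemma 4.** If $U_i$ is $i$-closed for $i=1,2,3$, then $\sum_i|\partial U_i|\le4n-3$.

*Proof.* Let $I(v)=\{i:v\in U_i\}$. An edge $uv$ contributes $|I(u)\triangle I(v)|$ to the sum, so the outer edges contribute 6.

Passing from an inner vertex $v$ to $p_i(v)$ can only add $i$ to the set $I$ and remove other indices. Hence the three edges from $v$ to its parents contribute
$$c(v)=\sum_i\bigl(|I(v)\triangle\{i\}|-|I(p_i(v))\triangle\{i\}|\bigr)=3+|I(v)|-e(v),$$
where $e(v)=\sum_i|I(p_i(v))\triangle\{i\}|$.

For $\{i,j,k\}=\{1,2,3\}$, consider the disjoint sets
$$V_i=\{v:I(v)=\{i\}\},\quad V_j=\{v:I(v)=\{j\}\},\quad X_k=\{v:k\in I(v),\ |I(v)|\le2\}.$$
They contain $r_i,r_j,r_k$ and are closed under $p_i,p_j,p_k$, respectively. So each is connected.

Call an inner vertex $v$ *$k$-special* if it lies in none of these sets and $p_i(v)\in V_i$, $p_j(v)\in V_j$, $p_k(v)\in X_k$. At most one vertex is $k$-special. Otherwise two such vertices, a new vertex joined to $r_1,r_2,r_3$, and the three sets would form a $K_{3,3}$ minor in a planar graph.

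If $c(v)=5$, then $(|I(v)|,e(v))$ is $(2,0)$ or $(3,1)$. In the first case $v$ is $k$-special for the index $k\notin I(v)$. In the second it is $k$-special for the index with $I(p_k(v))\ne\{k\}$. If $c(v)=6$, then $v$ is $k$-special for all three indices. Therefore $\sum_v c(v)\le4(n-3)+3$. ∎

With Fact 1, this also gives a short proof of the width bound $\lfloor4n/3\rfloor-2$ of [2], using the three orientations already considered in [6]. We need a version with a prescribed boundary.

**Corollary 5.** A triangular disk of size $m$, in which $d$ inner vertices are adjacent to the boundary, has a solution with $w\le4m/3+3d+3$.

*Proof.* By Lemma 4, there is an index $i$ such that every $i$-closed set $U$ has $|\partial U|\le4m/3+3$. Choose $j\ne i$. Place the inner vertices between $r_j$ and $r_i$ in a topological order of $O_i$, moving from $r_j$ toward $r_i$. Then $p_i(v)$ and $p_j(v)$ lie on opposite sides of $v$, so this is a solution.

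A down-set divides the inner vertices into two parts. One of them, together with $r_i$, is $i$-closed. This bounds the number of cut edges between inner vertices. There are at most $3d$ other inner edges. ∎

## 4. Extremal sequences

Define
$$\rho=\limsup_{m\to\infty}\ \frac1m\max\{\operatorname{opt}(D):D\text{ is triangular of size }m\}.$$
This number is finite. By Fact 1, the theorem follows once we show that $\rho\le1$. **From now on, suppose that $\rho>1$.**

By Lemma 3, for each $\varepsilon>0$ every disk satisfies
$$\operatorname{opt}(D)\le(\rho+\varepsilon)m(D)+O_\varepsilon(b(D)).\tag{2}$$

An *extremal sequence* is a sequence of disks $D$ with $m=m(D)\to\infty$, $b(D)=o(m)$ and $\operatorname{opt}(D)/m\to\rho$. A triangular extremal sequence exists by the definition of $\rho$. We suppress the index of the sequence, and all asymptotic notation refers to it.

By (2), disks of total size $\mu\le m$ and total boundary length $o(m)$ have total optimum at most $\rho\mu+o(m)$. Combining this with (1) gives two properties of extremal sequences.

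* **(E1)** If a partial solution $K$ has $u$ vertices outside $C$ and $B(K)=o(m)$, then $\operatorname{cost}(K)\ge\rho u-o(m)$.
* **(E2)** Call a partial solution *small* if it has $o(m)$ vertices. Its cost and $B(K)$ are then $o(m)$. Any family of its holes, of total size $\mu$, has total optimum $\rho\mu+o(m)$. In particular, a sequence of its holes of size $\Omega(m)$ is extremal.

## 5. Tripods are short

**Lemma 6.** In an extremal sequence, for any choice of an inner face $f$, a shortest tripod of $f$ has $o(m)$ vertices.

*Proof.* Suppose that, along a subsequence, a shortest tripod $P_1,P_2,P_3$ has $\Omega(m)$ vertices. We build a partial solution $K$ with $u=\Omega(m)$, $B(K)=o(m)$ and $\operatorname{cost}(K)\le u+o(m)$. This contradicts (E1).

Traverse each $P_i$ *inward*, from $C$ to $f$. Put $\lambda=\lfloor\log m\rfloor$.

### Step 1: short nested cycles

Replace each vertex $v$ by an arc $v^-v^+$ of capacity 1 and cost 1. Add arcs of infinite capacity and cost 0:

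* from $v^+$ to $z^-$ whenever $v$ and $z$ are adjacent;
* from a source to $v^-$ for each $v$ on $C$;
* from $v^+$ to a sink for each $v$ on $f$.

The tripod is a minimum-cost flow of value 3. By the optimality conditions for such flows [1], there are integer potentials $\pi$ with the following property. The increase of $\pi$ along an arc is at most its cost if the arc is unsaturated, and at least its cost if the arc carries flow.

Normalize $\pi$ to be 0 at the source, and let $N$ be its value at the sink. For integers $1\le\tau\le N$, put
$$L_\tau=\{v:\pi(v^-)<\tau\le\pi(v^+)\}.$$
These sets have the following properties.

* Every $C$–$f$ path meets $L_\tau$, at its first vertex $v$ with $\pi(v^+)\ge\tau$.
* Each $L_\tau$ contains exactly one vertex of each $P_i$. As $\tau$ increases, this vertex runs in order through all of $P_i$.
* A vertex outside the tripod lies in at most one $L_\tau$. If it is on $C$, it can lie only in $L_1$.

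The tripod divides the region between $C$ and $f$ into three sectors, any of which may be a single edge. Let $\tau\ge2$. By (D3), each sector contains a path in $L_\tau$ joining its two tripod paths. Call it a *rung*. The three rungs form a cycle that meets each $P_i$ once.

Rungs for different values of $\tau$ are internally disjoint. After permuting rungs with the same ends, we may assume that the cycles are nested in the order of $\tau$.

Keep one cycle for each triple of tripod vertices that occurs. From one kept cycle to the next, each $P_i$ advances by at most one edge. Now keep only every $\lambda$th cycle, using the residue class of least total length. We obtain nested cycles $Z_0,\dots,Z_q$ with
$$\sum_j|Z_j|=O(m/\lambda).\tag{3}$$
Between consecutive cycles each $P_i$ has at most $\lambda$ edges, and possibly none. All but $O(\lambda)$ tripod edges lie between $Z_0$ and $Z_q$.

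### Step 2: thickening the paths

The region between $Z_{j-1}$ and $Z_j$ is a *band*. It consists of at most three *cells*. A cell is bounded by two rungs and two *sides*, which are subpaths of the tripod.

Consider a cell with at most $\lambda^2$ inner vertices. As long as possible, enlarge one of its sides by an ear of that side whose other vertices are unused inner vertices of the cell. Leave larger cells unchanged.

The part of $P_i$ in a band, together with its ears, is a *bead*. A bead can be ordered from its outer end to its inner end so that every other vertex has an earlier and a later neighbour. The beads along $P_i$ form *leg $i$*, which we order by concatenating these orders.

The *weight* of a bead is its number of vertices minus one, which is $O(\lambda^2)$. For a set $X$ of consecutive bands, let $a_i(X)$ be the weight of leg $i$ in $X$, and put $a(X)=\sum_i a_i(X)$. The total weight is $\Omega(m)$.

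Let $K$ be the subgraph induced by $C$, the tripod up to $Z_0$, the cycles $Z_j$ and the beads. In Step 3 we will discard some innermost bands. The next two estimates hold after that as well.

First, $B(K)=o(m)$. The holes outside $Z_0$ or inside the last cycle involve only $o(m)$ vertices of $K$, so they contribute $o(m)$. For a cell, let $r$ be the number of vertices on its rungs. There are at most $m/\lambda^2$ large cells, and each contributes $O(\lambda+r)$.

In any other cell, a hole has at most one boundary vertex in each enlarged side, by (D2) and maximality. Contract both sides. The incidence graph between the holes and the at most $r$ remaining vertices is planar and bipartite. Each hole has degree equal to its boundary length, which is at least 3. By Euler's formula this graph has $O(r)$ edges. Summing over cells and using (3) gives $B(K)=o(m)$.

Second, consider the cell between legs $i$ and $i'$ in a band $X$. Apart from edges within a bead, it contains at most
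$$a_i(X)+a_{i'}(X)+O(r)\tag{4}$$
edges of $K$. Indeed, adding an ear or an edge to one side cuts off a face whose vertices all belong to that side. The edges to be counted are therefore rung edges or noncrossing chords of the one remaining face.

### Step 3: choosing a scale

Put $k=\lfloor\sqrt{\log m}\rfloor$. Starting from the outside, group the bands into *chunks* of weight between $\lambda^3$ and $2\lambda^3$. Discard innermost bands of total weight $O(\lambda^{2k+3})=o(m)$ so that only complete chunks remain and their number is divisible by $\lambda^{2k}$.

For $0\le t\le k$, partition the chunks into groups $X$ of $\lambda^{2t}$ consecutive chunks, and put
$$\Phi_t=\sum_X\ \sum_{i<i'}\min\{a_i(X),a_{i'}(X)\}.$$
Then $0\le\Phi_0\le\dots\le\Phi_k\le m$. Choose $t$ with $\Phi_{t+1}-\Phi_t\le m/k$. Call the groups at level $t+1$ *windows* and those at level $t$ *pieces*.

Fix a window of weight $a$. It has $\lambda^2$ pieces, each of weight between $\lambda^3$ and $2a/\lambda^2$. Relabel the legs so that their weights in this window satisfy $a_1\ge a_2\ge a_3$. The window's contribution to $\Phi_{t+1}-\Phi_t$ is
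$$\delta=\sum_p\Bigl[(a_2(p)-a_1(p))^++(a_3(p)-a_1(p))^++(a_3(p)-a_2(p))^+\Bigr],\tag{5}$$
where $p$ ranges over its pieces and $z^+=\max\{z,0\}$. In particular, the pieces with $a_1(p)=0$ have total weight at most $\delta$.

Let $\zeta$ be the total length of the cycles $Z_j$ in the window, including its two end cycles. Define $\zeta(p)$ in the same way for a piece. Put
$$E=\delta+a/\lambda+\zeta.$$
The sum of $E$ over all windows is $o(m)$.

### Step 4: assigning heights

Assign heights to the part of $K$ on and outside $Z_0$ by adding ears. This part has $o(m)$ vertices. Then process the windows from the outside inward, using the following claim.

> **Claim.** If the heights on the outer cycle of a window are distinct, the partial solution extends over the window with at most $2a/3+O(E)$ new heights. Every cut contains at most $4a/3+O(E)$ edges of the window, and the heights on its inner cycle are distinct.

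Summing over the windows gives $\operatorname{cost}(K)\le u+o(m)$. So it remains to prove the claim.

**The prefix.** The *prefix* consists of the pieces up to and including the first one with $a_1(p)>0$. By (5), it contains $O(E)$ vertices and edges of $K$. Let $x_i$ be the vertex of $P_i$ on its inner cycle. The vertex $x_1$ has no height yet.

Start on the outer cycle and follow $P_3$ to $x_3$. Continue along rungs to $x_1$ and then $x_2$, and return along $P_2$. This is an ear; add it. By up–down symmetry, assume that $x_3,x_1,x_2$ have increasing heights. Add the third rung monotonically, and complete the prefix by ears.

**After the prefix.** Give the remaining vertices of leg 3 increasing heights just above $x_3$, in their order along the leg. Legs 1 and 2 will lie above them, as specified in the two cases below. The three leg vertices on each $Z_j$ will have distinct heights.

Once the legs are placed, make all remaining rungs monotone. This uses at most $\zeta$ new heights. On each $Z_j$, the rungs give the vertex of leg 3 a higher neighbour, and give the vertices of legs 1 and 2 lower neighbours.

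Given a down-set $S$, call a piece after the prefix *split* if, within that piece, some leg has vertices both in $S$ and outside $S$. A stretch of a leg with monotone heights accounts for at most one split piece. This is because every vertex of a bead lies on a monotone path between the ends of the bead.

In an unsplit piece $p$, two legs $i,i'$ lie on the same side of the cut. So do the monotone rungs between them, and the cells between them contain no cut edge. If $i''$ is the third leg, (4) bounds the number of cut edges in $p$ by
$$a(p)+a_{i''}(p)+O(\zeta(p)).\tag{6}$$
Any $O(\lambda)$ pieces together contain only $O(E)$ edges of $K$, so we may ignore that many pieces.

**Case A: $a_2\le a/3$.** Give the remaining vertices of leg 2 decreasing heights just below $x_2$.

Let $y_1$ be the height of $x_1$, and let $\eta>0$ be tiny. Divide the remaining pieces into at most $\lambda$ runs of at most $\lambda$ pieces. On the runs where leg 1 has positive weight, let it alternately rise from $y_1$ to $y_1+\eta$ and fall back to $y_1$. Use one common set of $O(a/\lambda)$ heights for all runs. Vertices that receive equal heights share no band, so they are not adjacent.

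Leg 1 now lies between the other two legs. The rungs give its turning vertices and its last vertex neighbours in both directions, so we have a partial solution. The number of new heights is at most $a_2+a_3+O(E)\le2a/3+O(E)$.

There are $O(\lambda)$ split pieces. In an unsplit piece, leg 2 lies in $S$ only if leg 1 does, and leg 1 lies in $S$ only if leg 3 does. Hence (6) applies with $i''\in\{2,3\}$. By (5), the number of cut edges in the window is at most
$$a+\sum_p\max\{a_2(p),a_3(p)\}+O(E)\le a+a_2+O(E)\le4a/3+O(E).$$

**Case B: $a_2>a/3$.** Here both legs 1 and 2 descend inward. Give the remaining pieces disjoint height intervals, in descending order, just below $x_1$.

Within the interval of a piece $p$, take equally spaced heights, numbered downward. Put the $j$th new vertex of leg 1 at position $j$, and the $j$th new vertex of leg 2 at position $j+\sigma$. Here $\sigma$ is an integer with $0\le\sigma\le\sqrt{a(p)}$.

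There are at most $3a(p)$ edges between these vertices, and each joins equal heights for at most one $\sigma$. So some $\sigma$ leaves only $O(\sqrt{a(p)})=O(a(p)/\lambda)$ such edges. Choose this $\sigma$ and break those ties by small perturbations. Also break all new ties involving vertices of the cycles $Z_j$.

Call a piece *two-sided* if $a_1(p)>0$ and $a_2(p)>0$. In successive two-sided pieces, alternately move the last vertex of leg 1 or of leg 2 to the bottom of the piece's interval. The rungs between legs 1 and 2 at the inner ends of these pieces then alternate in direction.

This is a partial solution. By (5), the number of new heights is at most
$$a_3+\sum_p\max\{a_1(p),a_2(p)\}+O(E)\le a_3+a_1+O(E)\le2a/3+O(E).$$

To bound a cut, ignore the at most three split pieces. Also ignore the pieces with $a_1(p)=0$, which contain $O(E)$ edges. Suppose that legs 1 and 2 lie on different sides of the cut in a remaining piece $p$.

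* If $a_2(p)=0$, the single vertex of leg 2 in $p$ is above the last vertex of leg 1, and a monotone rung joins them. So leg 1 is the one in $S$, and leg 3 is in $S$ too. Then (6) gives at most $a(p)+O(\zeta(p))$ cut edges.
* At most two such pieces are two-sided. Take the outermost one, and let leg $i\in\{1,2\}$ be the one in $S$. All later vertices of leg $i$ are in $S$. At the end of this or the next two-sided piece, a rung descends from leg $i$ to the other of legs 1 and 2. From there on, both legs are in $S$.

In every other piece, (6) applies with $i''=3$. So the cut has at most $a+a_3+O(E)\le4a/3+O(E)$ edges in the window. This proves the claim and the lemma. ∎

Shortest tripods in a hole of a small partial solution also have $o(m)$ vertices. Otherwise the hole has size $\Omega(m)$ along a subsequence, and it is then extremal by (E2).

## 6. Few vertices are adjacent to the boundary

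**Lemma 7.** In a triangular extremal sequence, the outer vertices have degree $o(m)$.

*Proof.* Suppose that, along a subsequence, an outer vertex $x$ has $d\ge\eta m$ inner neighbours, where $\eta>0$ is fixed. Fix a large integer $k$. Mark $k-1$ of these neighbours so that they divide the others, in the rotation at $x$, into groups of size at most $d/k+1$.

We first build a small partial solution containing a monotone path $R$. This path joins the other two outer vertices, avoids $x$, and visits all marked vertices.

Initially $R$ is the outer edge opposite $x$. Process the marked vertices one at a time, adding the edge $xv$ once $v$ is on $R$. These edges are the only part of the partial solution inside the cycle formed by $x$ and $R$.

If the next marked vertex $v$ is not on $R$, it lies inside a hole bounded by two edges at $x$ and a subpath of $R$. In this hole, take a shortest tripod of a face $xvv'$. One of its paths is $x$ alone. The other two, together with $vv'$, form an ear through $v$ that has $o(m)$ vertices and both ends on that subpath. Add this ear and reroute $R$ along it. The path stays monotone and keeps all previously processed vertices.

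Now pass to the induced subgraph $K$. Each hole incident with $x$ is bounded by $x$ and a monotone path, its *rim*. The rims occur one after another along $R$. Each of these holes has at most $d/k+1$ neighbours of $x$ in its interior, and together they have $d-o(m)$.

Fewer than $k/2$ of these holes have size more than $2m/k$. The others therefore have total size $\mu\ge d/2-o(m)\ge\eta m/3$. Divide them into two families, of total sizes $2\mu/3+O(m/k)$ and $\mu/3+O(m/k)$.

Solve each hole $F$ of the first family by ears that avoid $x$, which is possible by (D1). Every vertex of $F-x$ then lies on a monotone path between the ends of its rim. Hence a down-set divides $F-x$ for at most one $F$. In each other hole of the family, it cuts only edges at $x$, and so at most $m(F)$ inner edges. This family contributes at most $2\mu/3+O(m/k)+o(m)$ to each of $h$ and $w$.

Each hole of the second family spans a tiny interval just above $x$ or one just below $x$. By Lemma 2, we can solve all these holes using a common set of at most $4m/k$ heights. A cut is a bipartite planar graph, so it has at most $2(m(F)+b(F))$ edges in a hole $F$. This family contributes at most $2\mu/3+O(m/k)+o(m)$ to $w$.

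The resulting partial solution has $\mu+o(m)$ inner vertices and cost at most $\mu+O(m/k)+o(m)$. By (E1), $(\rho-1)\mu\le O(m/k)+o(m)$. The constant in $O(m/k)$ is absolute, so this is false for large $k$. ∎

**Lemma 8.** In an extremal sequence, let $\mathcal Y$ be a family of holes of a small partial solution $K$, of total size $\mu$.

1. Only $o(m)$ inner vertices of these holes are adjacent to $K$.
2. These holes have solutions with $\sum_{F\in\mathcal Y}w(F)\le4\mu/3+o(m)$.

*Proof.* Apply Lemma 3 to each hole. This gives $o(m)$ triangulations $H_j$, of sizes $m_j$. Let $d_j$ be the number of inner vertices of $H_j$ adjacent to its outer triangle. Let $c_j$ be the maximum of $\operatorname{opt}(H_j)$ over the orders of that triangle. By Lemma 3 and (E2),
$$\sum_jc_j\ge\rho\mu-o(m).\tag{7}$$

Fix $\eta>0$. By Lemma 7, there are $\gamma>0$ and $m_0$ such that $c_j\le(\rho-\gamma)m_j$ whenever $m_j\ge m_0$ and $d_j\ge\eta m_j$. By (2) and (7), such triangulations have total size $o(m)$. Those with $m_j<m_0$ also have total size $o(m)$.

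Thus $\sum d_j\le\eta m+o(m)$ for every $\eta>0$, and so $\sum d_j=o(m)$. Part 1 now follows from Lemma 3(1). Part 2 follows from Corollary 5 and Lemma 3(2). ∎

## 7. Sharing heights

**Lemma 9.** Along a subsequence of any triangular extremal sequence, there are a small induced partial solution $K$, an open interval $J$ containing none of its heights, and two disjoint families of holes, such that each family has total size $\Omega(m)$ and all their holes span $J$.

*Proof.* By Lemma 6, a breadth-first tree rooted at an outer vertex has depth $o(m)$. Lipton and Tarjan [7, proof of Lemma 2] showed that every spanning tree of a triangulation has a fundamental cycle with at most two thirds of the vertices strictly on each side. Let $Q$ be such a cycle for our tree. It has $o(m)$ vertices and consists of two induced paths and an edge.

Take a shortest tripod of a face inside $Q$, and follow each of its paths from $C$ until it first meets $Q$. These three paths are induced. Their union with $C$ and $Q$ is 2-connected and has $o(m)$ vertices. It can be built from $C$ by $O(1)$ ears, each a concatenation of $O(1)$ induced paths.

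Place the inner vertices of each ear in a single gap between existing heights, and let $K$ be the induced subgraph. In order of height, the vertices of $K$ then form $O(1)$ blocks of consecutive vertices, each inducing a path.

The boundary of a hole is a cycle, so it meets at least two blocks. Hence every hole spans one of the $O(1)$ gaps between blocks. Every hole has size at most $2m/3+2$. Pass to a subsequence along which the second largest hole has size either $o(m)$ or $\Omega(m)$.

In the first case, the holes other than the largest have size $o(m)$ each, and total size at least $m/3-o(m)$. Some gap is spanned by a family of them of total size $\Omega(m)$. Divide this family into two nearly equal parts.

In the second case, let $Y$ and $Z$ be the interiors of two holes of size $\Omega(m)$. We build a new induced partial solution $K'\subseteq K$ with new heights, starting from $C$.

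Suppose $Y$ and $Z$ lie in the same hole of $K'$. By (D2), the interior of this hole contains a vertex of $K$. Since $K$ is 2-connected, it contains an ear of $K'$ with at least one inner vertex in this hole. Choose such an ear with the fewest inner vertices.

* If it has a single inner vertex $v$, add $v$ with all its edges to $K'$, placing it just below its highest neighbour. Every new face contains $v$ and a lower vertex. So all new faces span the gap just below $v$.
* Otherwise, by minimality, the inner vertices of the ear have no further edges to $K'$ or to each other. Add the ear. It lies on both new faces, so they span a common gap.

Repeat until $Y$ and $Z$ lie in different holes. These two holes were created in the same step, so they span a common gap. ∎

**Proof of the theorem.** Take $K$, $J$ and two families $\mathcal Y,\mathcal Z$ as in Lemma 9. Let their total sizes be $\mu\le\nu$, so that $\mu=\Omega(m)$.

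In every hole of these two families, use Lemma 2 to place the inner vertices adjacent to $K$ in $J$. By Lemma 8(1), the enlarged partial solution is still small. Solve its holes as follows.

* Inside $\mathcal Y$, use Lemma 8(2). This takes at most $\mu$ heights and contributes at most $4\mu/3+o(m)$ to $w$.
* Inside $\mathcal Z$, use (2). This takes at most $2\rho\nu/3+o(m)$ heights and contributes at most $4\rho\nu/3+o(m)$ to $w$.
* Elsewhere, use (2), at total cost at most $\rho(m-\mu-\nu)+o(m)$.

By Lemma 2, all vertices inside $\mathcal Y$ and $\mathcal Z$ have heights in $J$. Vertices inside $\mathcal Y$ are adjacent only to each other and to $K$, and $K$ has no height in $J$. So we may apply any increasing bijection of $J$ to their heights without changing the direction of any edge.

Choose the bijection so that the smaller of the two height sets, used inside $\mathcal Y$ and inside $\mathcal Z$, is contained in the larger. The number of heights used by the two families together is then at most
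$$\max\{\mu,\ 2\rho\nu/3\}+o(m)\le 2\mu/3+2\rho\nu/3+o(m),$$
because $\mu\le\nu$ and $\rho>1$. Consequently
$$\operatorname{opt}(D)\le\mu+\rho(m-\mu)+o(m)=\rho m-\Omega(m).$$

This contradicts extremality. Hence $\rho\le1$, and Fact 1 gives the theorem. ∎
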